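\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\D}{\boldsymbol{\mathcal{D}}}
\newcommand{\G}{\boldsymbol{\mathcal{G}}}
\newcommand{\ADE}{\mathrm{ADE}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hc}{\circ_h}
\newcommand{\ub}{\bar{u}}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title{Dihedral $2$-representations and one summation by parts}
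\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mackaay and Tubbenhauer that
bipartite $\ADE$ graphs yield, through their zigzag algebras, exactly the
graded simple transitive $2$-representations of higher rank of Soergel
bimodules in finite dihedral type. Existence and classification both come
from one summation by parts, applied first to the dimensions of certain
modules and then to the dimensions of their hom-spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given an algebra, one wants a list of its simple modules and a model for each
of them. The same can be asked of a $2$-category acting on categories, where
the part of the simple modules is played by the simple transitive
$2$-representations of Mazorchuk--Miemietz \cite{MM}.

For Soergel bimodules of type $\mathrm{I}_2(n)$ the answer follows an $\ADE$
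pattern. Kildetoft--Mackaay--Mazorchuk--Zimmermann \cite{KMMZ} found this
pattern and settled all $n\neq 12,18,30$. Mackaay--Tubbenhauer \cite{MT} then
let Elias' two-color Soergel calculus \cite{El} act on modules over zigzag
algebras, and finished the classification in the graded case.

There are two difficulties. For existence, a Jones--Wenzl idempotent has to
act as zero. In \cite{MT} this is deduced from the list of spectra of the
$\ADE$ graphs, using a complex of quantum $\mathfrak{sl}_2$-modules. For the
classification, one has to show that an abstract $2$-representation lives on
a zigzag algebra. Here \cite{MT} relies on \cite{KMMZ}, and thereby on a
general theorem about projective functors and fiat $2$-categories.

Two other routes have been found since. The $2$-representations are
constructed in \cite{MMMT} from the algebra objects of Kirillov--Ostrik
\cite{KO}. In \cite{MMMTZ} the classification problem for any finite Coxeter
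type is reduced, by $\mathcal{H}$-reduction and a double centralizer theorem,
to one for fusion categories, whose solution in dihedral type is then quoted.

Our proof needs none of these tools. Put $\sigma_k=\sin(k\pi/n)$. Since
$\sigma_{k-1}+\sigma_{k+1}=2\cos(\pi/n)\sigma_k$ and $\sigma_0=\sigma_n=0$,
any real numbers $d$ and $h_0=0,h_1,\dots,h_n$ satisfy
\begin{equation}\label{eq:parts}
\sum_{k=1}^{n-1}\sigma_k\,(dh_k-h_{k-1}-h_{k+1})
=\big(d-2\cos\tfrac{\pi}{n}\big)\sum_{k=1}^{n-1}\sigma_kh_k-\sigma_1h_n .
\end{equation}
We let the indecomposable Soergel bimodules of length $k$ act on simple
modules, and take for $h_k$ a weighted size of the result. If size means
dimension, then \eqref{eq:parts} says that the Jones--Wenzl idempotent acts
as zero exactly when the relevant graph has spectral radius $2\cos(\pi/n)$.
If size means the dimension of a hom-space, then \eqref{eq:parts} forces
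certain filtrations to split. From this splitting we read off the projective
modules, the functors and the natural transformations, in that order.

\subsubsection*{What is used, and what is borrowed}

We quote basic properties of the Soergel calculus
(Section~\ref{sec:calculus}), the Perron--Frobenius theorem, the list of
graphs of spectral radius below two, and standard facts on finite-dimensional
algebras. No result of \cite{KMMZ} or \cite{MT} is used.

The main theorems and the formulas for the action are those of \cite{MT}, and
our short proof of Theorem~\ref{thm:equi} follows that paper in substance.
The Frobenius structure in Lemma~\ref{lem:frob} is the familiar one attached
to a biadjunction. Positivity and the Chebyshev recursion were used on the
level of Grothendieck groups by Etingof--Khovanov \cite{EK}, and
Perron--Frobenius theory is also behind the projectivity theorem
\cite[Theorem 2]{KMMZ}, which suggested our use of it. Galois conjugation of
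the eigenvalue appears in \cite{EO}. For cell $2$-representations, a version
of Lemma~\ref{lem:wall} and the rescaling of arrows along a tree are in
\cite[Section 4.2]{KM}. Our splitting is a relative of the fact that fusion
categories preserve semisimple objects, see \cite{CSZ} and \cite{HS}. What we
add is the direct proof of Proposition~\ref{prop:key}, and the derivation of
the whole classification from it.

\subsubsection*{Structure of the paper}

\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:main} introduces the graphs and algebras, and states
the main theorems.
\item Section~\ref{sec:2reps} describes $2$-representations in terms of
bimodules.
\item Section~\ref{sec:action} recalls the Soergel calculus and defines its
action.
\item The proofs are collected in Section~\ref{sec:proofs}.
\end{enumerate}

\section{Zigzag algebras and the main theorems}\label{sec:main}

Throughout, $u\in\{s,t\}$ is a \emph{color} and $\ub$ is the other color. We
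fix $q\in\C^{\times}$ and write $[k]=q^{k-1}+q^{k-3}+\dots+q^{1-k}$. The
ground ring $\K$ is a subring of $\C$ containing $\tfrac12$ and $q^{\pm1}$,
and $\otimes=\otimes_{\K}$. Whenever $n\geq 2$ appears, $q$ is any primitive
$2n$th root of unity, and
\[
\mathscr{A}_n=\Z\big[\tfrac12,q^{\pm1},[2]^{-1},\dots,[n-1]^{-1}\big].
\]

\subsection{Graphs and weightings}

A \emph{bipartite graph} $G$ is a finite, connected, simple graph with vertex
set $V_s\sqcup V_t$ such that adjacent vertices $i\sim j$ have different
colors. Isomorphisms have to preserve colors. A \emph{weighting} of $G$ is a
family of units $\lambda_i\in\K^{\times}$ with
\begin{equation}\label{eq:weight}
{\textstyle\sum_{j\sim i}}\,\lambda_j=-[2]\lambda_i
\quad\text{for all vertices }i.
\end{equation}

We need the following classical fact, see \cite{Sm} or
\cite[Section 3.1]{BH}.
\begin{enumerate}[label=(S)]
\item\label{S} A finite, connected, simple graph has spectral radius less
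than $2$ if and only if it is a Dynkin diagram of type $\ADE$. The spectral
radius is then $2\cos(\pi/n)$, where $n$ is the Coxeter number.
\end{enumerate}
The Coxeter numbers of $\mathrm{A}_m$, $\mathrm{D}_m$, $\mathrm{E}_6$,
$\mathrm{E}_7$, $\mathrm{E}_8$ are $m+1$, $2m-2$, $12$, $18$, $30$.

\subsection{The algebra and its two endofunctors}

The \emph{zigzag algebra} $Z=Z(G)$, cf. \cite{HK}, has a $\K$-basis
consisting of orthogonal idempotents $e_i$ of degree zero with sum $1$,
arrows $a_{ij}\in e_iZe_j$ of degree one for $i\sim j$, and loops
$x_i\in e_iZe_i$ of degree two. One has $a_{ij}a_{ji}=x_i$, and all other
products of basis elements of positive degree vanish. Set $P_i=Ze_i$ and
\[
\Theta_u={\textstyle\bigoplus_{i\in V_u}}(Ze_i\otimes e_iZ)\{-1\},
\]
where the shift puts $e_i\otimes e_i$ in degree $-1$. This bimodule is
projective on both sides. We identify it with the functor
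$\Theta_u\otimes_Z-$ on the category $\mathbf{G}$ of finitely generated,
graded, projective $Z$-modules. From the basis of $Z$ we get
\begin{equation}\label{eq:decat}
\Theta_uP_j\cong
\begin{cases}
P_j\{-1\}\oplus P_j\{1\}, & j\in V_u,\\
\bigoplus_{i\sim j}P_i, & j\in V_{\ub}.
\end{cases}
\end{equation}

\subsection{The main theorems}

Let $\D_\infty$ and $\D_n$ be the two-color Soergel calculi, recalled in
Section~\ref{sec:calculus}. The following are the three theorems of
\cite[Section 2.4]{MT}.

\begin{maintheorem}[\textbf{Existence}]\label{thm:exist}
Let $G$ be a bipartite graph.
\begin{enumerate}[label=(\alph*)]
\item For some $q$, the graph $G$ has a weighting over a finitely generated
ring $\K$. Every weighting defines an additive, degree-preserving,
$\K$-linear, weak $2$-functor $\G_\infty$ from $\D_\infty$ to the
biprojective endofunctors of $\mathbf{G}$, with $u\mapsto\Theta_u$.
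\item If $G$ is of type $\ADE$ with Coxeter number $n$, then it has a
weighting over $\mathscr{A}_n$, and $\G_\infty$ extends to a $2$-functor
$\G_n$ on $\D_n$ and on its Karoubi envelope. This categorifies the action of
the Hecke algebra of type $\mathrm{I}_2(n)$ given by \eqref{eq:decat}. For no
other $G$ is there such a $2$-functor on $\D_n$ with $u\mapsto\Theta_u$.
\end{enumerate}
\end{maintheorem}

The weightings produced in the proof span the solution space of
\eqref{eq:weight}. In the next two theorems we use weightings with this
property, keep $q$ fixed, and let $\K=\C$.

\begin{maintheorem}[\textbf{Comparison}]\label{thm:equi}
The $2$-representations in Theorem~\ref{thm:exist} have the following
properties.
\begin{enumerate}[label=(\alph*)]
\item They are graded simple transitive.
\item Their equivalence classes correspond to the isomorphism classes of the
bipartite graphs.
\item Two of them have isomorphic decategorifications if and only if the two
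graphs share $|V_s|$, $|V_t|$ and the spectrum.
\item They factor through the Soergel calculus over the coinvariant algebra.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[\textbf{Classification}]\label{thm:class}
For $n\geq3$, the assignment $G\mapsto\G_n$ is a bijection from the
isomorphism classes of bipartite $\ADE$ graphs with Coxeter number $n$ to the
equivalence classes of graded simple transitive $2$-representations of $\D_n$
of rank greater than one. For all $n\geq 2$ the same holds with ``of rank
greater than one'' replaced by ``bipartite'', in the sense of
Definition~\ref{def:bip}.
\end{maintheorem}

The second wording is needed for $n=2$, which is included in \cite{MT}: there
the two graphs have a single vertex, so their $2$-representations have rank
one.

\section{Graded $2$-representations as bimodules}\label{sec:2reps}

Let $\K=\C$. A \emph{graded finitary $2$-representation} of $\D_\infty$ or
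$\D_n$ is a linear, degree-preserving, weak action on the finitely generated,
graded, projective modules over a finite-dimensional $\Z$-graded algebra $A$.
The grading need not be positive. We take $A$ to be basic and write
$1=\sum_ie_i$ with primitive orthogonal idempotents of degree zero. The
number of these is the \emph{rank}. The modules $P_i=Ae_i$ and their
one-dimensional tops $L_i$ are the indecomposable projective and the simple
modules, whether or not one remembers the grading, see \cite{GG}.

Linear functors on projective modules are given by bimodules. So a
$2$-representation amounts to two finite-dimensional graded $A$-bimodules
$\Theta_s,\Theta_t$, projective on the left, and one homogeneous bimodule map
for each generating $2$-morphism, subject to the defining relations. A graded
Morita equivalence matching these data is an equivalence of
$2$-representations. The bimodules act on all finite-dimensional $A$-modules,
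and we will make use of this.

A $2$-representation is \emph{transitive} if each $P_i$ is, up to shift, a
summand of some word in $\Theta_s,\Theta_t$ applied to any given $P_j$. It is
\emph{graded simple transitive} if moreover the category of projectives has
no non-zero, proper, homogeneous ideal stable under $\Theta_s$ and
$\Theta_t$.

\begin{definition}\label{def:bip}
A $2$-representation is \emph{bipartite} if it is transitive and each $L_i$
is killed by exactly one of $\Theta_s,\Theta_t$. In this case we write
$i\in V_u$ if $\Theta_uL_i\neq0$, and put
\[
Y_i=\Theta_uL_i,\qquad
c_{ij}=\begin{cases}[Y_i:L_j],& j\in V_{\ub},\\ 0,& j\in V_u,\end{cases}
\qquad\text{for }i\in V_u.
\]
We denote by $d$ the spectral radius of the matrix $C=(c_{ij})$.
\end{definition}

For example, any action on $\mathbf{G}$ by the bimodules of
Section~\ref{sec:main} is bipartite. It is transitive by \eqref{eq:decat},
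the module $Y_i$ is a shift of $P_i$, and $C$ is the adjacency matrix of $G$.

\section{The Soergel calculus and its action}\label{sec:action}

\subsection{Generators and relations}\label{sec:calculus}

The graded $2$-category $\D_\infty$ has one object, and its $1$-morphisms are
generated by $s$ and $t$. Its $2$-morphisms are generated by dots
$\epsilon_u\colon u\to\emptyset$ and $\eta_u\colon\emptyset\to u$ of degree
$1$, and trivalent vertices $\Delta_u\colon u\to uu$ and
$\mu_u\colon uu\to u$ of degree $-1$. Write $\alpha_u=\epsilon_u\eta_u$ for
the \emph{barbell}, and $\hc$ for horizontal composition. The relations are:
\begin{gather}
(u,\mu_u,\eta_u,\Delta_u,\epsilon_u)\text{ is a Frobenius algebra},
\tag{Fr}\label{Fr}\\
\epsilon_u\mu_u\Delta_u=0,\qquad \mu_u\Delta_u\eta_u=0,
\tag{Ne}\label{Ne}\\
\alpha_u\hc\id_u+\id_u\hc\alpha_u=2\,\eta_u\epsilon_u,
\tag{BF1}\label{BF1}\\
\alpha_{\ub}\hc\id_u-\id_u\hc\alpha_{\ub}
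=[2]\,(\id_u\hc\alpha_u-\eta_u\epsilon_u).
\tag{BF2}\label{BF2}
\end{gather}
The $2$-category $\D_n$ has two more generators, the $2n$-valent vertices,
and further relations. The Grothendieck ring of its Karoubi envelope is the
Hecke algebra. Apart from this we only need the following facts from
\cite[Propositions 1.1 and 1.2, Sections 4--6]{El}, of which the second is
Wenzl's recursion \cite{We}. In \ref{E2} and \ref{E3} we assume
$\K\supseteq\mathscr{A}_n$.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} We have $uu\cong u\{-1\}\oplus u\{1\}$.
\item\label{E2} For $1\leq k\leq n$, the alternating word of length $k$ with
rightmost letter $u$ has an idempotent endomorphism $\JW^u_k$ in $\D_\infty$.
Let $B^u_k$ be its image, and put $B_0^u=0$. Then $B_1^u=u$ and
\[
B^{\ub}_k\,u\cong B^u_{k-1}\oplus B^u_{k+1}\qquad(1\leq k\leq n-1).
\]
\item\label{E3} The $2n$-valent vertices factor through mutually inverse
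isomorphisms between $B^s_n$ and $B^t_n$. Each term in the additional
relations of $\D_n$ lies in the $2$-ideal generated by these vertices,
$\JW^s_n$ and $\JW^t_n$.
\end{enumerate}

\subsection{The action}\label{sec:frob}

Let $A$ be a $\K$-algebra with finitely many non-zero idempotents $e_i$,
$i\in I$, such that $e_iAe_j=0$ for $i\neq j$. Assume that $Ae_i$ and $e_iA$
are free of finite rank over $\K$. For
$\Theta=\bigoplus_{i\in I}Ae_i\otimes e_iA$ we have
$\Theta\otimes_A\Theta=\bigoplus_{i\in I}Ae_i\otimes e_iAe_i\otimes e_iA$,
and $\Theta$ is a coalgebra in $A$-bimodules via
\begin{equation}\label{eq:coalg}
\epsilon(y\otimes z)=yz,\qquad
\Delta(y\otimes z)=y\otimes e_i\otimes z
\qquad(y\in Ae_i,\ z\in e_iA).
\end{equation}
Call a linear form $\tau_i$ on $e_iAe_i$ \emph{perfect} if
$(z,y)\mapsto\tau_i(zy)$ is a perfect pairing $e_iA\times Ae_i\to\K$. Given
such forms, with dual bases $y_{i,r}\in Ae_i$ and $z_{i,r}\in e_iA$, put
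\begin{equation}\label{eq:alg}
\mu(y\otimes w\otimes z)=\tau_i(w)\,y\otimes z,\qquad
\eta(1)={\textstyle\sum_{i,r}}\,y_{i,r}\otimes z_{i,r}.
\end{equation}

\begin{lemma}\label{lem:frob}
The maps \eqref{eq:coalg} and \eqref{eq:alg} satisfy \eqref{Fr}, and they
satisfy \eqref{Ne} if and only if all $\tau_i(e_i)$ vanish. For $\K=\C$,
every pair $(\mu,\eta)$ which completes \eqref{eq:coalg} to a Frobenius
algebra is of the form \eqref{eq:alg}.
\end{lemma}

We apply this to $A=Z$ and $I=V_u$. Given any units $\lambda_i$, the forms
\begin{equation}\label{eq:trace}
\tau_i(e_i)=0,\qquad\tau_i(x_i)=\lambda_i^{-1}
\end{equation}
are perfect. They define four maps for each $\Theta_u$, and these have the
required degrees.

\begin{lemma}\label{lem:rel}
These maps satisfy the relations of $\D_\infty$ if and only if $(\lambda_i)$
is a weighting.
\end{lemma}

This defines $\G_\infty$. For $\G_n$ we also send the $2n$-valent vertices
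to zero.

\section{Proofs}\label{sec:proofs}

\subsection{The infinite case}

\begin{proof}[Proof of Lemma~\ref{lem:frob}]
Sending $y\otimes z$ to the map $y'\mapsto\tau_i(zy')y$ identifies the
bimodule $\Theta$ with $\prod_i\End_{\K}(Ae_i)$. It turns $\mu$ into
composition and $\eta$ into the action of $A$. So $(\Theta,\mu,\eta)$ is an
algebra in bimodules. Each of the three maps in the Frobenius relation sends
$y\otimes w\otimes z$ to $\tau_i(w)\,y\otimes e_i\otimes z$. On the $i$th
summand $\mu\Delta$ is the scalar $\tau_i(e_i)$, which gives the claim about
\eqref{Ne}.

Conversely, let $(\mu,\eta)$ be given and $w\in e_iAe_i$. Write
$\mu(e_i\otimes w\otimes e_i)=\sum m'\otimes m''$, an element of
$e_i\Theta e_i=e_iAe_i\otimes e_iAe_i$. The Frobenius relation reads
\[
{\textstyle\sum}\,m'\otimes m''\otimes e_i
={\textstyle\sum}\,m'\otimes e_i\otimes m''
={\textstyle\sum}\,e_i\otimes m'\otimes m''.
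\]
Hence $\sum m'\otimes m''$ is a scalar multiple of $e_i\otimes e_i$, and we
call the scalar $\tau_i(w)$. If $y\in Ae_i$ pairs to zero with $e_iA$, then
multiplying $y\otimes e_i$ on the left by any element of $\Theta$ gives zero,
so $y=0$ by the unit axiom. The same works on the other side. Thus $\tau_i$
is perfect, and $\eta$ is as claimed because units are unique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rel}]
By Lemma~\ref{lem:frob} only \eqref{BF1} and \eqref{BF2} are in question, and
we can test them on the bimodule generators $e_i\otimes e_i$, $i\in V_u$. We
have
\[
\eta_u(1)=\sum_{i\in V_u}\lambda_i
\Big(e_i\otimes x_i+x_i\otimes e_i+\sum_{j\sim i}a_{ji}\otimes a_{ij}\Big).
\]
So for $i\in V_u$ and $\lambda_i'=\sum_{j\sim i}\lambda_j$ we get
\begin{equation}\label{eq:barbell}
\alpha_ue_i=2\lambda_ix_i,\qquad
\alpha_{\ub}e_i=\lambda_i'x_i,\qquad
\eta_u\epsilon_u(e_i\otimes e_i)=\lambda_i(e_i\otimes x_i+x_i\otimes e_i).
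\end{equation}
Therefore \eqref{BF1} holds, and the two sides of \eqref{BF2} differ on
$e_i\otimes e_i$ by
$(\lambda_i'+[2]\lambda_i)(x_i\otimes e_i-e_i\otimes x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(a)]
The spectral radius $d$ of $G$ is a simple eigenvalue with a positive
eigenvector $(\lambda_i)$, by Perron--Frobenius. Choose $q$ with $[2]=-d$,
let $\K=\Z[\frac12,q^{\pm1},\lambda_i^{\pm1}]$, and apply
Lemma~\ref{lem:rel}.
\end{proof}

\subsection{The finite case}

Consider any graded finitary $2$-representation of $\D_\infty$ over $\C$,
with notation as in Section~\ref{sec:2reps}. From now on, hom-spaces,
multiplicities and isomorphisms of modules ignore the grading unless we say
otherwise. By \eqref{Fr} the functor $\Theta_u$ is self-adjoint on
finite-dimensional $A$-modules, hence exact. The barbell $\alpha_u$ is a
central element of $A$ of degree two. It is therefore nilpotent and lies in
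the radical.

\begin{lemma}\label{lem:wall}
Let $L$ be simple and $Y=\Theta_uL\neq0$. Then $Y$ has simple top $L$, we
have $[Y:L]=2$, and $\Theta_u$ kills all other composition factors of $Y$.
\end{lemma}

\begin{proof}
By the unit and counit axioms, $\Theta_u$ sends $\eta_L\colon L\to Y$ and
$\epsilon_L\colon Y\to L$ to non-zero maps. So $\eta_L$ is injective and
$\epsilon_L$ is surjective. Their composite is $\alpha_u|_L=0$, whence
$[Y:L]\geq2$. Two composition factors $L$ contribute $2\dim Y$ to the
dimension of $\Theta_uY$. As $\Theta_uY\cong Y\oplus Y$ by \ref{E1}, the
remaining composition factors contribute nothing.

A simple quotient $L'$ of $Y$ satisfies
$\Hom(L,\Theta_uL')\cong\Hom(Y,L')\neq0$, so $L'\cong L$. Finally,
\eqref{BF1} gives $\alpha_u|_Y=2\eta_L\epsilon_L$. Thus $\eta_L(L)$ lies in
the radical of $Y$, and $L$ occurs only once in the top.
\end{proof}

Adjunction gives $\dim\Hom(\Theta_uP_j,L_i)=[\Theta_uL_i:L_j]$. With
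Lemma~\ref{lem:wall} we obtain
\begin{equation}\label{eq:proj}
\Theta_uP_j\cong{\textstyle\bigoplus_i}\,P_i^{\oplus[\Theta_uL_i:L_j]},
\qquad\text{and}\qquad
\Theta_uP_j\cong P_j^{\oplus2}\ \text{ if }\Theta_uL_j\neq0.
\end{equation}

\begin{lemma}\label{lem:bip}
A transitive $2$-representation of rank greater than one is bipartite. For a
bipartite $2$-representation, there are $\omega_i>0$ with
$\sum_i\omega_ic_{ij}=d\omega_j$ for all $j$.
\end{lemma}

\begin{proof}
Use \eqref{eq:proj}. If neither functor kills $L_j$, then no other $P_i$ can
be reached from $P_j$. If both kill $L_j$, then $P_j$ cannot be reached from
any other $P_i$. This proves the first claim. In the bipartite case, $P_i$
with $i\neq j$ is a summand of $\Theta_uP_j$ only if $c_{ij}\neq0$. So
transitivity makes $C$ irreducible (or the $1\times1$ zero matrix), and
Perron--Frobenius applies.
\end{proof}

The next proposition is the heart of the paper.

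\begin{proposition}\label{prop:key}
Let $q$ be a primitive $2n$th root of unity. For a bipartite
$2$-representation of $\D_\infty$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item it extends to $\D_n$;
\item $B^s_n$ and $B^t_n$ act as zero;
\item $d=2\cos(\pi/n)$.
\end{enumerate}
If they hold, then the $2n$-valent vertices act as zero in every extension,
and
\begin{equation}\label{eq:split}
\Theta_{\ub}Y_i\cong{\textstyle\bigoplus_j}\,Y_j^{\oplus c_{ij}}
\qquad\text{for }i\in V_u.
\end{equation}
\end{proposition}

\begin{proof}
Being a summand of a word ending in $u$, the functor $B^u_k$ is exact and
kills the simple modules of color $\ub$. If (i) holds, then
$B^s_n\cong B^t_n$ kills all simple modules and is zero. By \ref{E3} the
$2n$-valent vertices are then zero as well. If (ii) holds, then sending these
vertices to zero defines an extension, again by \ref{E3}.

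For $i\in V_u$ put $Y_{i,k}=B^u_kL_i$, so that $Y_{i,0}=0$ and
$Y_{i,1}=Y_i$. For $1\leq k\leq n-1$ put
\[
N_{i,k}=B^{\ub}_kY_i\cong Y_{i,k-1}\oplus Y_{i,k+1},
\]
where we used \ref{E2}. Applying $B^{\ub}_k$ to a composition series of
$Y_i$, we get a filtration of $N_{i,k}$ whose subquotients are zeros and
$c_{ij}$ copies of $Y_{j,k}$ for each $j$.

Let $h$ be a real function on isomorphism classes of modules which is
additive on direct sums. Define
\[
h_k={\textstyle\sum_i}\,\omega_i\,h(Y_{i,k}),\qquad
D_{i,k}={\textstyle\sum_j}\,c_{ij}\,h(Y_{j,k})-h(N_{i,k}).
\]
Then $\sum_i\omega_iD_{i,k}=dh_k-h_{k-1}-h_{k+1}$, and \eqref{eq:parts}
becomes
\begin{equation}\label{eq:key}
\sum_{k=1}^{n-1}\sum_i\sigma_k\omega_iD_{i,k}
=\big(d-2\cos\tfrac{\pi}{n}\big)\sum_{k=1}^{n-1}\sigma_kh_k-\sigma_1h_n .
\end{equation}
Note that $\sigma_1,\dots,\sigma_{n-1}$ are positive.

First take $h=\dim$. Then all $D_{i,k}$ vanish, all $h_k$ are non-negative,
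and $h_1>0$. By \eqref{eq:key}, condition (iii) is equivalent to $h_n=0$.
This says that $B^s_n$ and $B^t_n$ kill all simple modules, which is (ii).

Now assume (ii) and (iii), and take $h=\dim\Hom(-,X)$ for any module $X$. The
right side of \eqref{eq:key} is zero, and $D_{i,k}\geq0$ by left exactness.
So all $D_{i,k}$ vanish. For each step $N'\subset N''$ of the filtration of
$N_{i,1}=\Theta_{\ub}Y_i$, this means that the restriction map
$\Hom(N'',X)\to\Hom(N',X)$ is onto. Taking $X=N'$ shows that the step splits,
and \eqref{eq:split} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
Let $G$ be of type $\ADE$ with Coxeter number $n$. The number $[2]$ is Galois
conjugate to the eigenvalue $2\cos(\pi/n)$ of $G$, and the spectrum of a
bipartite graph is symmetric. So \eqref{eq:weight} has a non-zero complex
solution. The graph $G$ consists of at most three paths glued at a common
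endpoint $o$, each having fewer than $n$ vertices. Number the vertices of one
path $1,\dots,p$, ending in $o$. Then \eqref{eq:weight} gives
$\lambda_k=(-1)^{k-1}[k]\lambda_1$, that is,
\[
\lambda_k=(-1)^{p-k}\,\tfrac{[k]}{[p]}\,\lambda_o .
\]
Hence the solution is unique up to a scalar, and for $\lambda_o=1$ it
consists of units of $\mathscr{A}_n$.

By \ref{S} and Proposition~\ref{prop:key}, $\G_\infty(\JW^u_n)$ vanishes over
$\C$. It therefore vanishes over $\mathscr{A}_n$, since all our bimodules are
free over this ring. By \ref{E3} we obtain $\G_n$, which passes to the
Karoubi envelope because idempotents split in the target. Its
decategorification is determined by the generators, so it is given by
\eqref{eq:decat}.

Conversely, if $\D_n$ acts with $u\mapsto\Theta_u$, extend scalars to $\C$.
Proposition~\ref{prop:key} shows that $G$ has spectral radius $2\cos(\pi/n)$,
and \ref{S} applies.
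\end{proof}

\subsection{Comparison and classification}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
(a) We already noted transitivity. A non-zero ideal contains a non-zero
element of some $e_iZe_j$, hence it contains $x_i$. For $i\in V_u$, the map
$\Theta_u(x_i)$ sends the first summand of
$\Theta_uP_i=(P_i\otimes e_i)\oplus(P_i\otimes x_i)$ isomorphically onto the
second. So a non-zero stable ideal contains $\id_{P_i}$, and by transitivity
it contains all identities.

(b) Colors and edges can be read off from \eqref{eq:decat}. Conversely, $G$
determines its weighting up to a scalar. The automorphism of $Z$ which
multiplies degree $k$ by $c^k$ rescales all forms $\tau_i$ by $c^2$, so this
scalar does not affect the equivalence class.

(c) Let $v$ be the class of the shift, and $M$ the $V_s\times V_t$ block of
the adjacency matrix. By \eqref{eq:decat},
\[
[\Theta_s]=\begin{pmatrix}v+v^{-1}&M\\0&0\end{pmatrix},\qquad
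[\Theta_t]=\begin{pmatrix}0&0\\M^{\mathrm T}&v+v^{-1}\end{pmatrix}.
\]
The ranks are $|V_s|$ and $|V_t|$, and the eigenvalues of the product give
the singular values of $M$. Knowing these is the same as knowing the spectrum
of $G$. If the data agree for two graphs, then $M'=O_sMO_t^{-1}$ with
orthogonal $O_s$ and $O_t$, and $\mathrm{diag}(O_s,O_t)$ is an intertwiner.

(d) We must show that the dihedral invariants in $\C[\alpha_s,\alpha_t]$
without constant term act as zero. Products of two barbells vanish in $Z$ for
degree reasons. A linear form fixed by the reflection $u$ is a multiple of
$2\alpha_{\ub}+[2]\alpha_u$, which kills $e_i$ for $i\in V_u$ by
\eqref{eq:barbell}. So a linear form fixed by both reflections acts as zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorems~\ref{thm:exist} and~\ref{thm:equi} the assignment is well-defined
and injective, and for $n\geq3$ the graphs have more than one vertex. By
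Lemma~\ref{lem:bip}, it remains to show that any bipartite, graded simple
transitive $2$-representation of $\D_n$ is equivalent to some $\G_n$.
\medskip

\noindent\textit{The projective modules.}
Let $Y=\bigoplus_iY_i$. By \ref{E1} and \eqref{eq:split}, the module
$\Theta_uY$ is a direct sum of copies of the $Y_j$ with $j\in V_u$. The
morphisms $f$ between projectives with $\Hom(f,Y)=0$ form a proper
homogeneous ideal. It is stable, because adjunction identifies
$\Hom(\Theta_uf,Y)$ with $\Hom(f,\Theta_uY)$. So it is zero, which means that
$Y$ is faithful. Thus each $P_i$ embeds into a direct sum of copies of $Y$.
Let $i\in V_u$. Applying $\Theta_u$ and using \eqref{eq:proj}, we see that
$P_i$ embeds into a direct sum of copies of the $Y_j$ with $j\in V_u$.

By Lemma~\ref{lem:wall} there is a homogeneous surjection
$\pi\colon P_i\to Y_i$, and $\dim\Hom(P_i,Y_j)=2\delta_{ij}$ for $j\in V_u$.
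The space $\Hom(P_i,Y_i)$ is spanned by $\pi$ and
$\eta_{L_i}\epsilon_{L_i}\pi$. So every map from $P_i$ to one of these $Y_j$
kills $\ker\pi$. We conclude that $\pi$ is an isomorphism. In particular,
\begin{equation}\label{eq:cartan}
\dim e_jAe_i=[Y_i:L_j]=2\delta_{ij}+c_{ij}\qquad\text{for all }i,j.
\end{equation}

\noindent\textit{The functors.}
For $i\in V_u$, the map $\Delta_u$ makes $Y_i=\Theta_uL_i$ a
$\Theta_u$-comodule. Transport this structure along $\pi$ to a coaction
$\rho_i\colon P_i\to\Theta_uP_i=\Theta_ue_i$, and put $\xi_i=\rho_i(e_i)$.
This element of $e_i\Theta_ue_i$ has degree $-1$, and the comodule axioms say
that $\epsilon_u(\xi_i)=e_i$ and $\Delta_u(\xi_i)=\xi_i\otimes_A\xi_i$. Hence
\[
\phi\colon{\textstyle\bigoplus_{i\in V_u}}(Ae_i\otimes e_iA)\{-1\}
\longrightarrow\Theta_u,\qquad y\otimes z\mapsto y\xi_iz,
\]
is a degree-zero morphism of coalgebras, where the source carries the
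structure \eqref{eq:coalg}.

Both sides are exact functors, and both kill $L_j$ for $j\in V_{\ub}$. For
$i\in V_u$, identify the value of the source on $L_i$ with $P_i$, using the
generator $\epsilon_{L_i}\pi(e_i)$ of $L_i$. Then $\phi$ evaluated on $L_i$
is
\[
\Theta_u(\epsilon_{L_i}\pi)\,\rho_i
=\Theta_u(\epsilon_{L_i})\,\Delta_{L_i}\,\pi=\pi .
\]
So $\phi$ is invertible on simple modules. By the five lemma it is invertible
on all modules, in particular on $A$.
\medskip

\noindent\textit{The natural transformations.}
By \eqref{eq:cartan} we have $e_iAe_j=0$ for distinct $i,j\in V_u$. So
Lemma~\ref{lem:frob} applies: $\mu_u$ and $\eta_u$ are given by
\eqref{eq:alg}, for perfect forms $\tau_i$ with $\tau_i(e_i)=0$. The local
algebra $e_iAe_i$ is two-dimensional, and $\tau_i$ is non-zero on its
radical. As $\mu_u$ has degree $-1$, this radical sits in degree two.
\medskip

\noindent\textit{The algebra.}
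The form $\tau_i$ pairs $e_iAe_j$ perfectly with $e_jAe_i$, so $C$ is
symmetric by \eqref{eq:cartan}. It is irreducible, and its spectral radius is
$2\cos(\pi/n)<2$ by Proposition~\ref{prop:key}. In particular its entries are
$0$ or $1$. By \ref{S}, it is the adjacency matrix of a bipartite $\ADE$
graph $G$ with Coxeter number $n$.

For $i\sim j$, the spaces $e_iAe_j$ and $e_jAe_i$ are lines. Their product is
non-zero by perfectness, so it is the radical of $e_iAe_i$. Now use that $G$
is a tree. Choose a root $o$ and a generator $x_o$ of the radical of
$e_oAe_o$, and move away from $o$. When passing from $i$ to a new neighbor
$j$, choose $a_{ij}\in e_iAe_j$ and $a_{ji}\in e_jAe_i$ with
$a_{ij}a_{ji}=x_i$, and set $x_j=a_{ji}a_{ij}$. Also replace $P_j$ by a shift
such that $a_{ij}$, and hence $a_{ji}$, has degree one. This is a graded
Morita equivalence which does not change the degrees of the $\xi_i$.

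By \eqref{eq:cartan} the $e_i$, $a_{ij}$ and $x_i$ form a basis of $A$. A
product $a_{ij}a_{jk}$ with $i\neq k$ lies in $e_iAe_k=0$, and there is
nothing in degrees above two. Thus $A\cong Z(G)$ as graded algebras, and the
forms are those of \eqref{eq:trace} with $\lambda_i=\tau_i(x_i)^{-1}$. By
Lemma~\ref{lem:rel} the $\lambda_i$ form a weighting, and by
Proposition~\ref{prop:key} the $2n$-valent vertices act as zero. So the given
$2$-representation is equivalent to $\G_n$.
\end{proof}

\begin{remark}
The grading served only to make the barbells nilpotent and to keep track of
degrees. Over the coinvariant algebra the barbells are nilpotent anyway.
Deleting all references to degrees therefore proves the ungraded version of
Theorem~\ref{thm:class} over that algebra, which is known from \cite{MMMTZ}.
\end{remark}

\begin{thebibliography}{MMMTZ}

\bibitem[BH]{BH} A.E. Brouwer and W.H. Haemers.
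\emph{Spectra of graphs}. Universitext, Springer, 2012.

\bibitem[CSZ]{CSZ} K. Coulembier, M. Stroi\'nski and T. Zorman.
Simple algebras and exact module categories. arXiv:2501.06629.

\bibitem[El]{El} B. Elias.
The two-color Soergel calculus.
\emph{Compos. Math.} 152 (2016). arXiv:1308.6611.

\bibitem[EK]{EK} P. Etingof and M. Khovanov.
Representations of tensor categories and Dynkin diagrams.
\emph{Int. Math. Res. Not.} (1995). arXiv:hep-th/9408078.

\bibitem[EO]{EO} P. Etingof and V. Ostrik.
Module categories over representations of $SL_q(2)$ and graphs.
\emph{Math. Res. Lett.} 11 (2004). arXiv:math/0302130.

\bibitem[GG]{GG} R. Gordon and E.L. Green.
Graded Artin algebras. \emph{J. Algebra} 76 (1982).

\bibitem[HS]{HS} E. Heng and M. Stroi\'nski.
Algebras in fusion categories: species and hereditary algebras.
arXiv:2602.19144.

\bibitem[HK]{HK} R.S. Huerfano and M. Khovanov.
A category for the adjoint representation. \emph{J. Algebra} 246 (2001).

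\bibitem[KMMZ]{KMMZ} T. Kildetoft, M. Mackaay, V. Mazorchuk and
J. Zimmermann. Simple transitive $2$-representations of small quotients of
Soergel bimodules. \emph{Trans. Amer. Math. Soc.} 371 (2019).
arXiv:1605.01373.

\bibitem[KO]{KO} A. Kirillov, Jr. and V. Ostrik.
On a $q$-analogue of the McKay correspondence and the ADE classification of
$\widehat{\mathfrak{sl}}_2$ conformal field theories.
\emph{Adv. Math.} 171 (2002).

\bibitem[KM]{KM} H. Ko and V. Mazorchuk.
$2$-representations of small quotients of Soergel bimodules in infinite
types. arXiv:1809.11113.

\bibitem[MMMT]{MMMT} M. Mackaay, V. Mazorchuk, V. Miemietz and
D. Tubbenhauer. Simple transitive $2$-representations via (co)algebra
$1$-morphisms. \emph{Indiana Univ. Math. J.} 68 (2019). arXiv:1612.06325.

\bibitem[MMMTZ]{MMMTZ} M. Mackaay, V. Mazorchuk, V. Miemietz, D. Tubbenhauer
and X. Zhang. Simple transitive $2$-representations of Soergel bimodules for
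finite Coxeter types. \emph{Proc. Lond. Math. Soc.} 126 (2023).
arXiv:1906.11468.

\bibitem[MT]{MT} M. Mackaay and D. Tubbenhauer.
Two-color Soergel calculus and simple transitive $2$-representations.
\emph{Canad. J. Math.} 71 (2019). arXiv:1609.00962.

\bibitem[MM]{MM} V. Mazorchuk and V. Miemietz.
Transitive $2$-representations of finitary $2$-categories.
\emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem[Sm]{Sm} J.H. Smith.
Some properties of the spectrum of a graph. In \emph{Combinatorial structures
and their applications}, Gordon and Breach, 1970.

\bibitem[We]{We} H. Wenzl.
On sequences of projections.
\emph{C. R. Math. Rep. Acad. Sci. Canada} 9 (1987).

\end{thebibliography}

\end{document}
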